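\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{On progressive filtration expansion with a screened process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kchia and Protter proved that a semimartingale survives the progressive expansion with a process if it is a semimartingale in approximating expansions, with drifts of uniformly bounded expected variation. We extend their theorem: neither hypothesis is needed for a component of the process that depends on the recent past only through the current value of a nondegenerate finite dimensional semimartingale. The proof rests on an a priori estimate that uses no densities and no smoothness. The estimate also yields a sharp pathwise criterion, Jacod's criterion as a conclusion, and convergence of the drifts in total variation. We apply it to diffusions with Borel coefficients in any dimension.
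\end{abstract}

\section{Introduction}

It\^o \cite{Ito} observed that a Brownian motion remains a semimartingale when its terminal value is disclosed in advance. If the whole path is disclosed with a fixed lead, however short, the property is lost. Kchia and Protter \cite{KP} gave a general method for recognizing expansions of the first kind. Let $\mathbb G$ and $\mathbb G^n$ be the progressive expansions of a filtration $\mathbb F$ with processes $N$ and $N^n$, where $N^n\to N$. Their main theorem \cite[Theorem 6]{KP} states, under some side conditions, that an $\mathbb F$~semimartingale is a $\mathbb G$~semimartingale if it is a special semimartingale in every $\mathbb G^n$, with drifts $A^n$ such that
\begin{equation}\label{eq:KP}
\sup_n E\int_0^T|dA^n_s|<\infty .
\end{equation}
The difficulty of any given problem is thereby moved to (\ref{eq:KP}), which is checked in \cite{KP} by differentiating conditional densities.

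We show that (\ref{eq:KP}) often follows from the structure of the information alone. Informally, $N$ is \emph{screened} by an $\mathbb R^d$-valued semimartingale $Z$ if the history of $N$ up to time $t$ depends on $\mathcal F_t$ only through $Z_t$. Any signal about the future of a Markov process $Z$ is an example. Suppose the likelihood of the observed signal has reached $e^k$. Screening then confines $(t,Z_t)$ to a set whose volume is exponentially small in $k$. The drift created along the way is only polynomial in $k$, and by Krylov's estimate it cannot hold a nondegenerate semimartingale in such a set for more than an exponentially short time. This bounds the likelihood, and hence the drift.

The main result is Theorem~\ref{T:main}. It extends \cite[Theorem 6]{KP} to processes $N^n=(U^n,Y^n)$, where (\ref{eq:KP}) is assumed only for the expansion with $U^n$, and $Y^n$ is screened on intervals $I$ with $\sum\sqrt{|I|}$ bounded. Theorem~\ref{T:path} is a criterion with no moment assumption at all. Theorem~\ref{T:jacod} shows that, for screened processes, the density assumption of \cite[Theorem 8]{KP} holds automatically before the terminal time, and that the decompositions converge in total variation. The summability conditions in Theorems~\ref{T:main} and~\ref{T:path} are both optimal. Screening is a real restriction: when there is no screened component, Theorem~\ref{T:main} says little more than \cite{KP}.

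\subsection{Previous Results}

The theory of \cite{KP} is developed further in \cite{KP2}. Neufcourt and Protter \cite{NP} obtain convergence of the information drifts of continuous martingales, again from uniform bounds on the approximating drifts. For initial expansions the basic result is Jacod's criterion \cite{Jacod}. The control of drifts by entropy goes back to Meyer \cite{Meyer} and Yor \cite{Yor}, and was extended by Ankirchner, Dereich and Imkeller \cite{ADI}. Our Lemma~\ref{L:drift} is a weighted version of that idea. These results take absolute continuity or finite information as a hypothesis, whereas we derive them.

For Markov processes the closest work concerns bridges; see Lyons and Zheng \cite{LZ}, Li \cite{Li}, G\"uneysu \cite{Gun} and the preprint \cite{Cond}. The last of these also sums entropy bounds over time bands, as we do in Lemma~\ref{L:interval}. These works rest on estimates for transition densities. In our setting such densities may not exist \cite{FK}, and $Z$ need not be Markov. The analytic input is instead a lemma of Krylov \cite{Krylov,Krylov86}, whose use for semimartingales with jumps can be found in Xie and Zhang \cite{XZ}. Example~\ref{ex:sharp} is of the type introduced by Jeulin and Yor \cite{JY}.

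\subsection{Outline}

Section 2 studies expansions with finitely many events and collects the lemmas we need. Section 3 proves the a priori estimate and the three expansion theorems. Section 4 treats a diffusion observed ahead of time on a closed set, and the time reversed diffusion of \cite{KP}.

\section{Finite expansions and their likelihood}

\subsection{Definitions and basic facts}

Time runs over $[0,T]$ and all filtrations satisfy the usual conditions. Let $N$ be a c\`adl\`ag process with values in a Euclidean space. Its \emph{history} $\bar N_t=N_{\cdot\wedge t}$ is a random element of the Skorohod space $\mathbb D$. We write $\mathbb F^N$ for the smallest filtration containing $\mathbb F$ to which $N$ is adapted. We write $N^n\to N$ if $N^n_t\to N_t$ in probability for all $t$ in a dense set. Convergence in probability for the $J_1$ topology implies this.

The \emph{drift} of a special semimartingale is its predictable finite variation part, and $\Var$ denotes total variation. An \emph{elementary} process has the form $H=\sum_{i}h_i1_{(s_i,s_{i+1}]}$, with finitely many deterministic times and with $|h_i|\le1$ measurable at time $s_i$. We put $H\cdot X=\int_0^TH\,dX$. The letter $c$ denotes constants that may change from line to line. For an adapted c\`adl\`ag process $X$ we use two classical facts, the Bichteler--Dellacherie theorem and Rao's theorem on quasimartingales (see \cite[Chapter III]{Protter}).
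\begin{itemize}
\item[(F1)] $X$ is a semimartingale if and only if the variables $H\cdot X$, with $H$ elementary, are bounded in probability.
\item[(F2)] Suppose $E\sup_t|X_t-X_0|<\infty$. Then $\sup_H|E(H\cdot X)|$ is finite if and only if $X$ is special with a drift $A$ of integrable variation. In that case the supremum equals $E\Var(A)$.
\end{itemize}

\begin{definition}
Let $0=t_0<\dots<t_{m+1}=T$. Let $\mathcal P_i\subset\sigma(\bar N_{t_i})$, $0\le i\le m$, be finite partitions of $\Omega$, each refining the preceding one. Put $\mathcal P(t)=\mathcal P_i$ on $[t_i,t_{i+1})$ and $\mathcal P(T)=\mathcal P_m$. The filtration $\mathbb H$ given by $\mathcal H_t=\mathcal F_t\vee\sigma(\mathcal P(t))$ is called a finite expansion of $\mathbb F$ along $N$.
\end{definition}

For an event $C$, let $\pi^C_t=P(C\mid\mathcal F_t)$ and $p^C_t=\pi^C_t/\pi^C_0$, with $p^C=1$ where $\pi^C_0=0$. On $C$ the paths of $\pi^C$ are a.s.\ bounded away from zero. For $s\le t$ put
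$$
p_{s,t}=\sum_{C\in\mathcal P(s)}1_C\,p^C_t,\qquad p_t=p_{t,t},\qquad p^*_t=\sup_{s\le t}p_s .
$$
We call the c\`adl\`ag process $p$ the \emph{likelihood} of $\mathbb H$.

On $(t_i,t_{i+1}]$, every $\mathbb H$~predictable process has the form $\sum_{C\in\mathcal P_i}1_CH^C$, with each $H^C$ predictable for $\mathbb F$. By \cite{Meyer,Jacod}, a square integrable $\mathbb F$~martingale $M$ is an $\mathbb H$~special semimartingale with drift
\begin{equation}\label{eq:JM}
dA=\sum_{C\in\mathcal P_i}1_C\,\frac{d\langle M,\pi^C\rangle}{\pi^C_-}\qquad\text{on }(t_i,t_{i+1}] .
\end{equation}
Angle brackets always refer to $\mathbb F$. Since $\Delta A$ is the $\mathbb H$~predictable projection of $\Delta M$, we have $E[M-A]_T\le4E[M]_T$.

\begin{lemma}\label{L:super}
The process $1/p$ is an $\mathbb H$~supermartingale, and $E(1/p_{s,t}\mid\mathcal H_s)\le1/p_s$ for $s\le t$.
\end{lemma}

\begin{proof}
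Let $F\in\mathcal F_s$ and $C\in\mathcal P(s)$, and let $C'$ run over a finite partition of $C$. Then
$$
\sum_{C'}E\frac{1_{F\cap C'}}{p^{C'}_t}=\sum_{C'}E\big(1_F\pi^{C'}_01_{\{\pi^{C'}_t>0\}}\big)\le E\big(1_F\pi_0^C1_{\{\pi^C_s>0\}}\big)=E\frac{1_{F\cap C}}{p_s}.
$$
Apply this to the partition induced by $\mathcal P(t)$ and to the trivial partition.
\end{proof}

\subsection{Approximation of a given integrand}

\begin{lemma}\label{L:approx}
Let $N^n\to N$ and let $H=\sum_ih_i1_{(s_i,s_{i+1}]}$ be elementary for $\mathbb F^N$. There are processes $H^n=\sum_ih^n_i1_{(s_i+\epsilon_n,s_{i+1}]}$, each elementary for a finite expansion of $\mathbb F$ along $N^n$, such that $\epsilon_n\to0$ and $h_i^n\to h_i$ in probability. Consequently $H^n\cdot X\to H\cdot X$ in probability for every c\`adl\`ag $X$, and in $L^1$ if $E\sup_t|X_t-X_0|<\infty$.
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$. By right-continuity, $h_i$ is measurable with respect to $\mathcal F_{s_i+\epsilon}$ and the variables $N_r$, where $r<s_i+\epsilon$ runs over the dense set of convergence. So $h_i$ is a limit in probability of variables $\sum_k1_{F_k}f_k(N_{r_1},\dots,N_{r_l})$, where $(F_k)$ is a finite partition in $\mathcal F_{s_i+\epsilon}$ and the $f_k$ are continuous and bounded by $1$. Replace each $N_{r_j}$ by a finite-valued function of $N^n_{r_j}$ that converges to $N_{r_j}$ in probability. These finite-valued variables generate a finite expansion along $N^n$ with times $s_i+\epsilon$. A diagonal choice, with $\epsilon_n\to0$ slowly enough, gives $H^n$. The last assertion follows from the right-continuity of $X$ and dominated convergence.
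\end{proof}

\subsection{The likelihood and the size of the drift}

A \emph{gauge} is a continuous nondecreasing function $\Psi:[0,\infty)\to[1,\infty)$. Given a gauge and a finite expansion, put
$$
w_t=\Psi(\log^+p_{t-}),\qquad e_t=2+E\int_0^{\log^+p_t}\frac{dx}{\Psi(x)} .
$$
The number $e_t$ is finite because the partitions are finite. Let $D$ be the random set of times which equals $\{p^C>2p^C_-\}$ on $C\times(t_i,t_{i+1}]$, for $C\in\mathcal P_i$.

\begin{lemma}\label{L:drift}
Let $M$ be a real square integrable $\mathbb F$~martingale with $\mathbb H$~drift $A$. Let $H\ge0$ be bounded, $\mathbb H$~predictable and null after time $t$. Then
\begin{align}
E\sum_{s\in D,\,s\le t}\frac1{w_s}&\le8e_t,\label{eq:d1}\\
E\int H\,|dA|&\le\Big(8e_t\,E\int H^2w\,d\langle M\rangle\Big)^{1/2}+E\sum_{s\in D}H_s|\Delta M_s|,\label{eq:d2}\\
E\int H\,|dA|&\le4\Big(e_t\,E\int H^2w\,d(\langle M\rangle+[M])\Big)^{1/2}.\label{eq:d3}
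\end{align}
\end{lemma}

\begin{proof}
Define a convex function $\varphi\ge0$ on $[0,\infty)$ by
$$
\varphi(1)=\varphi'(1)=0,\qquad\varphi''(y)=\frac1{y\,\Psi(\log^+(y/2))}.
$$
Then $\varphi\le1$ on $[0,1]$, and $\varphi(y)\le y\varphi'(y)\le y(1+\int_0^{\log y}dx/\Psi(x))$ for $y\ge1$. Let $\Phi_i(s)=\sum_{C\in\mathcal P_i}E(\pi^C_0\varphi(p^C_s))$. We have $\Phi_0(0)=0$, and $\Phi_i\le\Phi_{i+1}$ by convexity. Hence
\begin{equation}\label{eq:tele}
\sum_i\big(\Phi_i(t_{i+1}\wedge t)-\Phi_i(t_i\wedge t)\big)\le\sum_{C\in\mathcal P(t)}E\big(\pi_0^C\varphi(p^C_t)\big)\le e_t .
\end{equation}
For $x>0$ we have $\varphi''\ge1/(2x\Psi(\log^+x))$ on $(0,2x]$. Therefore
$$
\varphi(y)-\varphi(x)-\varphi'(x)(y-x)\ge\frac1{8\Psi(\log^+x)}\times
\begin{cases}(y-x)^2/x,&0\le y\le2x,\\ y,&y>2x.\end{cases}
$$
On $\{\pi_0^C>\delta\}$ the martingale $p^C$ is bounded. Apply It\^o's formula to $\varphi(\epsilon+p^C)$ there, multiply by $\pi_0^C$ and take expectations. Let $\epsilon\to0$, using Fatou's lemma, and then let $\delta\to0$. Writing $w^C=\Psi(\log^+p^C_-)$ and $D^C=\{p^C>2p^C_-\}$, we obtain from (\ref{eq:tele})
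\begin{equation}\label{eq:energy}
\sum_i\sum_{C\in\mathcal P_i}E\Big(\int\frac{1-1_{D^C}}{\pi^C_-w^C}\,d[\pi^C]+\sum_{s\in D^C}\frac{\pi^C_s}{w^C_s}\Big)\le8e_t .
\end{equation}
Here and below, the term of index $i$ is taken over $(t_i\wedge t,t_{i+1}\wedge t]$. The set $\{\pi^C_-=0\}$ can be ignored, since $d[\pi^C]$ does not charge it. As $\pi^C$ is the optional projection of $1_C$, (\ref{eq:energy}) gives (\ref{eq:d1}).

The predictable projection of $1_C$ is $\pi^C_-$, so (\ref{eq:JM}) gives
$$
E\int H|dA|=\sum_{i,C}E\int H^C|d\langle M,\pi^C\rangle|\le\sum_{i,C}E\int H^C|d[M,\pi^C]| .
$$
On $D^C$ we have $|\Delta\pi^C|\le\pi^C$, so these sets contribute at most $E\sum_{s\in D}H_s|\Delta M_s|$. Off $D^C$ we use the Kunita--Watanabe inequality, (\ref{eq:energy}) and the identity
$$
\sum_{i,C}E\int(H^C)^2\pi^C_-w^C\,d[M]=E\int H^2w\,d\langle M\rangle .
$$
This proves (\ref{eq:d2}). Finally, (\ref{eq:d3}) follows from (\ref{eq:d1}), (\ref{eq:d2}) and the Cauchy--Schwarz inequality.
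\end{proof}

\subsection{Krylov's estimate for random sets}

For an $\mathbb R^d$-valued semimartingale $Z$, let $a_t$ be the density of the absolutely continuous part of the matrix $[Z,Z]^c$. It does not depend on the filtration. For a vector $M$, $[M]$ denotes the trace of the bracket.

We use Krylov's lemma in the form of \cite[Lemma 5.1]{XZ}, with $\lambda=1$. \emph{For every smooth compactly supported $f\ge0$ on $\mathbb R_+\times\mathbb R^d$ there is a smooth $g$ with $|\nabla g|\le g\le c_d\|f\|_{L^{d+1}}$ such that}
\begin{equation}\label{eq:Kr}
\beta\,\partial_tg+\tr(\alpha\nabla^2g)+(\beta\det\alpha)^{1/(d+1)}f\le(\beta+\tr\alpha)\,g
\end{equation}
\emph{for all $\beta\ge0$ and all symmetric matrices $\alpha\ge0$.}

\begin{lemma}\label{L:krylov}
Let $T=1$ and $Z=M+V$, where $M$ is a square integrable $\mathbb F$~martingale and $V$ is $\mathbb F$~adapted with integrable variation. Let $A$ be the drift of $M$ in a finite expansion $\mathbb H$, let $\tau\le1$ be an $\mathbb H$~stopping time, and put
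$$
W=1+[M]_1+\Var(V)+\int_0^\tau|dA| .
$$
Let $\Gamma\in\mathcal H_s\otimes\mathcal B([s,1]\times[-n,n]^d)$, and let $|\Gamma|$ be the Lebesgue measure of its section at $\omega$. Then, with $c$ depending only on $d$,
$$
E\int_{s\wedge\tau}^\tau(\det a_t)^{1/(d+1)}1_\Gamma(t,Z_t)\,dt\le c\,E\big(W|\Gamma|^{1/(d+1)}\big).
$$
\end{lemma}

\begin{proof}
Take $f$ and $g$ as above and put $\kappa=c_d\|f\|_{L^{d+1}}$. With $\beta=0$, (\ref{eq:Kr}) gives $\nabla^2g\le\kappa I$. Apply It\^o's formula to $g(t,Z_t)$ in $\mathbb H$, on $(s\wedge\tau,\tau]$. The terms are as follows.
\begin{itemize}
\item[-] The integral against $M-A$ is a martingale.
\item[-] The integral against $A+V$ and the term from the singular part of $[Z,Z]^c$ are each at most $\kappa W$.
\item[-] Each jump term is at most $\frac\kappa2|\Delta M|^2+2\kappa|\Delta V|$.
\item[-] By (\ref{eq:Kr}) with $\beta=1$ and $\alpha=a_t/2$, the $dt$ integrand is at most $\kappa(1+\tr a_t)-\frac12(\det a_t)^{1/(d+1)}f(t,Z_t)$.
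\end{itemize}
Since $0\le g\le\kappa$, we get for every $F\in\mathcal H_s$
$$
E\Big(1_F\int_{s\wedge\tau}^\tau(\det a_t)^{1/(d+1)}f(t,Z_t)\,dt\Big)\le c\,\|f\|_{L^{d+1}}E(1_FW).
$$
This extends to indicators of open sets by monotone convergence, and to indicators of Borel sets by outer regularity. So the lemma holds for finite unions $\Gamma=\bigcup_jF_j\times\Gamma_j$ with disjoint $F_j$. These unions form an algebra, and both sides of the inequality pass to monotone limits. The monotone class theorem completes the proof.
\end{proof}

\section{Filtration expansion with screened processes}

\subsection{An a priori estimate}

\begin{definition}\label{D:screen}
Let $Z$ be an $\mathbb R^d$-valued $\mathbb F$~semimartingale and let $I=[u,v)$. A jointly measurable process $\theta$ with $0\le\theta_t\le1\wedge\det a_t$ is a screening rate for $N$ on $I$, relative to $(\mathbb F,Z)$, if the following holds. There is a $\mathcal B(I\times\mathbb R^d)\otimes\mathcal F_u$ measurable probability kernel $\eta(t,z,\omega;\cdot)$ on $\mathbb D$ such that, for every Borel set $\Lambda$ and almost every $t\in I$,
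\begin{equation}\label{eq:screen}
E\big(\theta_t1_{\{\bar N_t\in\Lambda\}}\mid\mathcal F_t\big)\le\eta(t,Z_t;\Lambda)\quad\text{a.s.}
\end{equation}
We put $\Theta_t=\int_t^v\theta_s\,ds$.
\end{definition}

The process $\theta$ need not be adapted. Every $N$ has the screening rate $0$, and our results improve as $\theta$ increases.

\begin{example}\label{ex:markov}
Suppose that, for almost every $t\in I$, $\bar N_t$ and $\mathcal F_t$ are conditionally independent given $(\bar Z_u,Z_t)$. Then $1\wedge\det a_t$ is a screening rate. Indeed, take for $\eta$ a regular conditional law of $\bar N_t$ given $(t,Z_t,\bar Z_u)$ under $dt\otimes P$. This applies whenever $Z$ is Markov for $\mathbb F$ and $\bar N_t$ is a function of $\bar Z_u$ and $(Z_s)_{s\ge t}$.
\end{example}

\begin{example}\label{ex:jacod}
Suppose that $P(\bar N_t\in dy\mid\mathcal F_t)=r_t(y)\,\eta(t,Z_t;dy)$ with $r$ jointly measurable. Then $\min(1,\det a_t,1/r_t(\bar N_t))$ is a screening rate. This is Jacod's criterion with a dominating measure that may depend on the current state.
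\end{example}

We state the estimate on $[0,1)$. It applies on any $[u,v)$ after an affine change of time, with $\mathcal F_u$ as the initial $\sigma$-field. The histories then include what happened before $u$, which affects none of the proofs.

\begin{theorem}\label{T:apriori}
Let $\theta$ be a screening rate for $N$ on $[0,1)$ relative to $(\mathbb F,Z)$. Suppose that $Z=Z_0+M+V$, where $M$ is a martingale, $M_0=V_0=0$, $E[M]_1\le R^2$ and $E\Var(V)\le R$ for some $R\ge1$. Put $\gamma=1/(16(d+1))$. Then the likelihood of every finite expansion along $N$ satisfies
$$
E\sup_{t\le1}\big((p^*_t)^\gamma\,\Theta_t\big)\le E\int_0^1(p^*_t)^\gamma\theta_t\,dt\le cR^{2d},
$$
where $c$ depends only on $d$.
\end{theorem}

\begin{proof}
The first inequality holds because $p^*$ is nondecreasing. For the second, we may replace $Z$ by $(Z-Z_0)/R$ and $\theta$ by $R^{-2d}\theta$, and so assume that $Z_0=0$ and $R=1$. Let $\tau_k=\inf\{t:p_t>e^k\}$, with $\inf\emptyset=\infty$. We have $p^*_t\le e^{k}$ for $t<\tau_k$, and $p$ has bounded paths. It is therefore enough to prove that
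\begin{equation}\label{eq:phase}
E\int_0^11_{\{\tau_k\le t<\tau_{k+1}\}}\theta_t\,dt\le c\,k\,e^{-2\gamma k},\qquad k\ge1 .
\end{equation}

Fix $k$, and put $\lambda=e^k$ and $n=\lceil\lambda^{2\gamma}\rceil$. Given $t$, let $s=\lfloor nt\rfloor/n$. There is a Borel partition $(\Lambda_C)_{C\in\mathcal P(s)}$ of $\mathbb D$ such that $C=\{\bar N_r\in\Lambda_C\}$ for all $r\ge s$. Below, $C$ denotes the atom of $\mathcal P(s)$ that contains $\omega$. We cover the set $\{\tau_k\le t<\tau_{k+1}\}$ by five cases, and bound the contribution of each to (\ref{eq:phase}). Recall that $\theta\le1$.

\textbf{Case 1: $s<\tau_k$.} These times lie in an interval of length $1/n$, so they contribute at most $1/n$.

\textbf{Case 2: $|Z_t|>n$.} Doob's inequality gives $E\sup_t|Z_t|\le3$, so the contribution is at most $3/n$.

\textbf{Case 3: $\tau_k\le s$ and $p_{s,t}\le\lambda^{3/4}$.} By Lemma~\ref{L:super} and optional sampling, this event has probability at most
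$$
\lambda^{3/4}E\big(1_{\{\tau_k\le s\}}/p_{s,t}\big)\le\lambda^{3/4}E\big(1_{\{\tau_k\le s\}}/p_{\tau_k}\big)\le\lambda^{-1/4}.
$$

\textbf{Case 4: $\eta(t,Z_t;\Lambda_C)<\lambda^{-1/4}\pi^C_t$.} For a fixed atom $C$ this inequality defines an event $F_C\in\mathcal F_t$. By (\ref{eq:screen}), for almost every $t$,
$$
\sum_CE(\theta_t1_C1_{F_C})\le\sum_CE\big(\eta(t,Z_t;\Lambda_C)1_{F_C}\big)\le\lambda^{-1/4}.
$$

\textbf{Case 5: none of the above.} Now $\pi^C_t>\lambda^{3/4}\pi_0^C$ and $\eta(t,Z_t;\Lambda_C)\ge\lambda^{-1/4}\pi_t^C$. So $(t,Z_t)$ belongs to the random set
$$
\Gamma_s=\big\{(r,z)\in[s,s+\tfrac1n)\times[-n,n]^d:\ \eta(r,z;\Lambda_C)>\lambda^{1/2}\pi^C_0\big\},
$$
which is $\mathcal H_s\otimes\mathcal B$ measurable. Since $\eta(r,z;\cdot)$ is an $\mathcal F_0$ measurable probability,
$$
P\big((r,z)\in\Gamma_s\big)\le E\sum_C\pi_0^C1_{\{\eta(r,z;\Lambda_C)>\lambda^{1/2}\pi_0^C\}}\le\lambda^{-1/2}.
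$$
Summing over the $n$ grid points gives $\sum_sE|\Gamma_s|\le(2n)^d\lambda^{-1/2}$. Thus the event that $|\Gamma_s|>\lambda^{-1/4}$ for some $s$ has probability at most $(2n)^d\lambda^{-1/4}\le c\lambda^{-1/8}$.

For each $s$, apply Lemma~\ref{L:krylov} with $\tau=\tau_{k+1}\wedge1$ to the restriction of $\Gamma_s$ to the event $\{|\Gamma_s|\le\lambda^{-1/4}\}\in\mathcal H_s$. On $(0,\tau]$ we have $p_-\le e^{k+1}$. Hence (\ref{eq:d3}), with $\Psi(x)=(1+x)^2$ and so $e_1\le3$, gives $E\int_0^\tau|dA|\le ck$. It follows that $EW\le ck$. As $\theta\le(\det a)^{1/(d+1)}$, Case 5 contributes at most
$$
c\lambda^{-1/8}+c\,n\,k\,\lambda^{-1/(4(d+1))}=c\lambda^{-1/8}+c\,n\,k\,\lambda^{-4\gamma}.
$$

Each of the five contributions is at most $ck\lambda^{-2\gamma}$, which proves (\ref{eq:phase}).
\end{proof}

\begin{corollary}\label{C:tight}
Let $\theta$ be a screening rate for $N$ on $[0,T)$ relative to $(\mathbb F,Z)$, where $Z$ is any semimartingale. Then the variables $\xi=\sup_t(p_t^*)^\gamma\Theta_t$ are bounded in probability, uniformly over all finite expansions along $N$.
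\end{corollary}

\begin{proof}
Let $\epsilon>0$. By \cite[Theorem IV.13]{Protter}, there is an $\mathbb F$~stopping time $\rho$ with $P(\rho\le T)<\epsilon$ such that $(Z-Z_0)^{\rho-}$ is the sum of a square integrable martingale and a process of integrable variation. The process $\theta_t1_{\{t<\rho\}}$ is a screening rate relative to this semimartingale, and it equals $\theta$ on $\{\rho>T\}$. Apply Theorem~\ref{T:apriori}, after dividing time by $T$ and space by $\sqrt T$.
\end{proof}

\subsection{Progressive expansion with a partly screened process}

We first bound the cost of one interval.

\begin{lemma}\label{L:interval}
Let $\theta$ be a screening rate for $N$ on $I=[u,v)$ relative to $(\mathbb F,Z)$, with $E\log(1/\theta_t)\le K$ for almost every $t\in I$. Let $Z=Z_0+M+V$, where $M$ is a martingale and $V$ has integrable variation. Let $L$ be a real $\mathbb F$~martingale. Suppose that
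$$
E|M_t-M_s|^2+E|L_t-L_s|^2\le K(t-s),\qquad u\le s\le t\le v .
$$
Then, for every process $H$ elementary for $\mathbb F^N$,
$$
\Big|E\int_{(u,v]}H\,dL\Big|\le c(K,d)\Big(\sqrt{|I|}+E\int_{(u,v]}|dV|\Big).
$$
\end{lemma}

\begin{proof}
Map $[u,v]$ affinely onto $[0,1]$ and divide the increments of $Z$ and $L$ by $\sqrt{|I|}$. This leaves $a$, $\theta$ and $K$ unchanged, so we may assume that $I=[0,1)$. Put $R=1+\sqrt K+E\Var(V)$. By Lemma~\ref{L:approx} with $N^n=N$, it suffices to prove $E\Var(A)\le cR$ for the drift $A$ of $L$ in any finite expansion along $N$.

Jensen's inequality gives $E\log(1/\Theta_t)\le K+\log(1/(1-t))$. Since $(p^*_t)^\gamma\le\xi/\Theta_t$, Theorem~\ref{T:apriori} yields
$$
\gamma\,E\log^+p_t\le\log(1+cR^{2d})+K+\log\frac1{1-t}.
$$
Let $r_j=1-2^{-j}$. We apply (\ref{eq:d3}) with $\Psi=1$ to the indicator of $(r_j,r_{j+1}]$ and get
$$
E\int_{(r_j,r_{j+1}]}|dA|\le c\,2^{-j/2}(1+j+\log R)^{1/2}.
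$$
The sum over $j\ge0$ is at most $cR$. Finally $\Delta L_1=0$ a.s., because $L$ is continuous in $L^2$, and so $\Delta A_1=0$.
\end{proof}

Let now $N^n=(U^n,Y^n)$ and $N$ be c\`adl\`ag processes with $N^n\to N$. Put $\mathbb F^n=\mathbb F^{U^n}$, $\mathbb G^n=\mathbb F^{N^n}$ and $\mathbb G=\mathbb F^N$. In the following theorem, $X$ is not assumed to be a $\mathbb G^n$~semimartingale.

\begin{theorem}\label{T:main}
Let $X$ be an $\mathbb F$~semimartingale, and fix $K$ and $d$. Suppose that for each $n$ there are an $\mathbb R^d$-valued process $Z^n$ and a finite, possibly empty, family $\mathcal I_n$ of disjoint intervals $[u,v)\subset[0,T)$ with the following properties.
\begin{itemize}
\item[(a)] The pair $(X,Z^n)$ is an $\mathbb F^n$~special semimartingale. Its drift $A^n$ and its martingale part $M^n$ satisfy $E\Var(A^n)\le K$ and $E\sup_t|M^n_t|<\infty$.
\item[(b)] For $t<T$ outside these intervals, $\bar Y^n_t$ is $\mathcal F^n_t$ measurable.
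\item[(c)] On each $[u,v)\in\mathcal I_n$, the process $Y^n$ has a screening rate $\theta$ relative to $(\mathbb F^n,Z^n)$ with $E\log(1/\theta_t)\le K$. Moreover $E|M^n_t-M^n_s|^2\le K(t-s)$ for $u\le s\le t\le v$.
\item[(d)] $\sum_{I\in\mathcal I_n}\sqrt{|I|}\le K$.
\end{itemize}
Then $X$ is a special semimartingale in every $\mathbb G^n$ and in $\mathbb G$. In each of these filtrations its canonical decomposition $X=X_0+M+A$ satisfies
$$
E\Var(A)\le c(K,d),\qquad E\sup_t|M_t|\le E\sup_t|X_t-X_0|+c(K,d)<\infty .
$$
\end{theorem}

\begin{proof}
By (a), $\sup_t|X_t-X_0|$ is integrable. Fix $n$, let $L$ be the $\mathbb F^n$~martingale part of $X$, and let $H$ be elementary for $\mathbb G^n$.

The complement in $[0,T)$ of the intervals of $\mathcal I_n$ is a finite union of intervals $[u',v')$. By (b) and right-continuity, $\mathcal G^n_t=\mathcal F^n_t$ on each of them. Hence $E\int_{(u',v']}H\,dL=0$. On the intervals of $\mathcal I_n$ we apply Lemma~\ref{L:interval} with base filtration $\mathbb F^n$ and process $Y^n$, noting that $\mathbb G^n=(\mathbb F^n)^{Y^n}$. Adding up,
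$$
|E(H\cdot X)|\le E\Var(A^n)+c\sum_{[u,v)\in\mathcal I_n}\Big(\sqrt{v-u}+E\int_{(u,v]}|dA^n|\Big)\le K+2cK .
$$
By Lemma~\ref{L:approx}, the same bound holds for every $H$ elementary for $\mathbb G$. The conclusions follow from (F2).
\end{proof}

Take $Y^n=0$, $Z^n=0$ and $\mathcal I_n$ empty. We recover the semimartingale statement of \cite[Theorem 6]{KP}, without its side conditions on $\mathbb F$ and on fixed discontinuities. At the other extreme $U^n=0$, no hypothesis refers to a decomposition in an expanded filtration.

Both components occur when $U^n$ is a hidden factor that makes $(X,U^n)$ Markov and $Y^n$ is a signal about the future of this pair. They can be combined because Theorem~\ref{T:apriori} uses the drift of $Z$ only through its expected variation, which is exactly what (\ref{eq:KP}) controls. Theorem~\ref{T:look} below shows that (d) is optimal.

\subsection{A criterion without moments}

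Call $\Psi$ an \emph{Osgood gauge} if $\int_0^\infty dx/\Psi(x)<\infty$, and set $\Psi(\infty)=\infty$. An example is $\Psi(x)=(1+x)^{1+\epsilon}$.

\begin{theorem}\label{T:path}
Let $\theta$ be a screening rate for $N$ on $[0,T)$ relative to $(\mathbb F,Z)$, where $Z$ is any semimartingale. Let $X$ be the sum of a locally square integrable $\mathbb F$~martingale $M$ and an adapted finite variation process. Suppose that, for some Osgood gauge $\Psi$,
\begin{equation}\label{eq:osg}
\int_{(0,T)}\Psi\Big(\log^+\frac1{\Theta_t}\Big)\,d([M]+\langle M\rangle)_t<\infty\quad\text{a.s.}
\end{equation}
Then $X$ is an $\mathbb F^N$~semimartingale on the closed interval $[0,T]$.
\end{theorem}

\begin{proof}
The conclusion is a local property, so we may assume that $X=M$ is square integrable. After subtracting the finite variation martingale $\Delta M_T1_{\{t=T\}}$, we may also assume that $[M]$ and $\langle M\rangle$ do not jump at $T$.

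Let $\mathbb H$ be a finite expansion along $N$, and let $A$ be the $\mathbb H$~drift of $M$. In this proof, \emph{tight} means bounded in probability uniformly in $\mathbb H$. We use Lemma~\ref{L:drift} with the Osgood gauge $x\mapsto\Psi(\gamma x/2)$. Then $e_T\le c$ for all $\mathbb H$. With $\xi$ as in Corollary~\ref{C:tight},
$$
w_t\le\Psi\big(\tfrac12\log^+\xi+\tfrac12\log^+(1/\Theta_t)\big)\le\Psi(\log^+\xi)+\Psi(\log^+(1/\Theta_t)).
$$
By that corollary and (\ref{eq:osg}), $\int_0^Tw\,d([M]+\langle M\rangle)$ is tight. Put $J_t=\sum_{s\in D,\,s\le t}|\Delta M_s|$. Since $J_T^2\le(\sum_{s\in D}1/w_s)\int_0^Tw\,d[M]$, inequality (\ref{eq:d1}) shows that $J_T$ is tight too.

For $\lambda>0$, let $H$ be the indicator of the $\mathbb H$~predictable set
$$
\Big\{(\omega,t):\ \int_0^tw\,d\langle M\rangle\le\lambda,\ J_{t-}\le\lambda\Big\}.
$$
By (\ref{eq:d2}),
$$
E\int H|dA|\le(8c\lambda)^{1/2}+\lambda+E\sup_t|\Delta M_t| .
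$$
The probability that $H$ is identically $1$ tends to $1$ as $\lambda\to\infty$, uniformly in $\mathbb H$. Hence $\Var(A)$ is tight. The martingales $M-A$ have brackets bounded in $L^1$. So the elementary integrals of $M$, taken over all finite expansions, are bounded in probability. Lemma~\ref{L:approx} extends this to $\mathbb F^N$, and (F1) applies.
\end{proof}

Example~\ref{ex:sharp} shows that the theorem fails for every gauge that is not an Osgood gauge.

\subsection{Jacod's criterion and convergence of the decompositions}

In \cite[Theorem 6(iii)]{KP} the decompositions converge in the $J_1$ topology, provided that the filtrations converge weakly and the semimartingale is quasi-left continuous. For a screened process and its discretizations, neither assumption is needed and the convergence is stronger.

\begin{theorem}\label{T:jacod}
Let $\mathcal F_0$ be trivial and let $\mathbb G=\mathbb F^N$. Suppose that $N$ has a screening rate on $[0,T)$ with $\Theta_t>0$ a.s.\ for every $t<T$.
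\begin{itemize}
\item[(i)] For $s\le t<T$, the law of $\bar N_t$ given $\mathcal F_s$ is a.s.\ absolutely continuous with respect to the law of $\bar N_t$. Every $\mathbb F$~semimartingale is a $\mathbb G$~semimartingale on $[0,T)$.
\item[(ii)] Let $M$ be a square integrable $\mathbb F$~martingale which is a $\mathbb G$~special semimartingale with a drift $A$ of integrable variation, as in the conclusion of Theorem~\ref{T:main}. Then $dA\ll d\langle M\rangle$. If $N^n\to N$ and each $N^n$ is $\mathbb G$~adapted, then the drifts $A^n$ of $M$ in $\mathbb F^{N^n}$ satisfy $E\Var(A^n-A)\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Part (i).} Fix $0<t<T$ and let $\nu$ be the law of $\bar N_t$. Choose refining finite Borel partitions of $\mathbb D$ that generate its Borel field. Let $\Lambda_m(y)$ be the atom of the $m$th partition that contains $y$. The functions
$$
f_m(\omega,y)=P(\bar N_t\in\Lambda_m(y)\mid\mathcal F_t)(\omega)\big/\nu(\Lambda_m(y))
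$$
form a martingale under $P\otimes\nu$. We have $\int_{\{f_m>\lambda\}}f_m\,d(P\otimes\nu)=P(p_t>\lambda)$, where $p$ is the likelihood of the finite expansion that reveals $\Lambda_m(\bar N_t)$ at time $t$. Since $\Theta_t>0$, Corollary~\ref{C:tight} shows that this tends to $0$ as $\lambda\to\infty$, uniformly in $m$. So $(f_m)$ is uniformly integrable, and its limit is a density for the law of $\bar N_t$ given $\mathcal F_t$. Conditioning gives the case $s<t$. The second assertion is Theorem~\ref{T:path} applied to semimartingales stopped at $t$.

\textbf{Part (ii).} Let $\mu(d\omega,dt)=P(d\omega)\,d\langle M\rangle_t$, a finite measure on the $\mathbb G$~predictable sets. Let $\Gamma$ be such a set with $\mu(\Gamma)=0$, and let $t<t'<T$. By (i) and Jacod's theorem \cite{Jacod}, in the initial expansion of $\mathbb F$ with $\bar N_{t'}$ the process $M$ has, on $[0,t]$, a drift that is absolutely continuous with respect to $\langle M\rangle$. That filtration contains $\mathbb G$ on $[0,t]$, and in it $\int1_\Gamma\,dM$ is a square integrable martingale. Hence $E\int_0^t1_\Gamma\,dA=E\int_0^t1_\Gamma\,dM=0$. Also, $\Delta A_T=E(\Delta M_T\mid\mathcal G_{T-})$ vanishes on $\{\Delta\langle M\rangle_T=0\}$. So $E\int_0^T1_\Gamma\,dA=0$. It follows that $dA=\alpha\,d\langle M\rangle$ for some $\mathbb G$~predictable $\alpha\in L^1(\mu)$.

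Let $\alpha^n$ be the conditional expectation of $\alpha$ under $\mu$ given the $\mathbb F^{N^n}$~predictable sets. Testing against elementary processes shows that $dA^n=\alpha^n\,d\langle M\rangle$. Multiples of elementary processes are dense in $L^1(\mu)$. So Lemma~\ref{L:approx} provides $\mathbb F^{N^n}$~predictable processes $\beta^n$ converging to $\alpha$ in $L^1(\mu)$. Therefore
$$
E\Var(A^n-A)=\|\alpha^n-\alpha\|_{L^1(\mu)}\le2\|\beta^n-\alpha\|_{L^1(\mu)}\to0 .
$$
\end{proof}

\section{Applications to diffusions with Borel coefficients}

Let $B$ be an $\mathbb F$~Brownian motion, and let $X$ be an $\mathbb R^d$-valued solution of
$$
dX_t=\sigma(t,X_t)\,dB_t+b(t,X_t)\,dt
$$
that has the simple Markov property with respect to $\mathbb F$. The coefficients are only assumed to be Borel, and no uniqueness is required. Here $a_t=\sigma\sigma^\top(t,X_t)$.

For the negative results we use a consequence of the Paley--Zygmund inequality.
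\begin{itemize}
\item[(F3)] If $0\le\zeta_n\uparrow\zeta$, $E\zeta_n\to\infty$ and $\|\zeta_n\|_2\le cE\zeta_n<\infty$, then $P(\zeta=\infty)>0$.
\end{itemize}

\subsection{Expansion with the next value on a closed set}

Let $S\subset[0,T]$ be a closed set containing $0$ and $T$, and let $(u_j,v_j)$ be the components of its complement. Put $N_t=X_{v_j}$ for $t\in[u_j,v_j)$, and $N_t=X_t$ otherwise. Thus $N$ always reveals the value of $X$ at the next point of $S$.

\begin{theorem}\label{T:look}
Suppose that $K^{-1}I\le a_t\le KI$ and $E\int_0^T|b(t,X_t)|\,dt<\infty$. Then $X$ is an $\mathbb F^N$~semimartingale if and only if $\sum_j\sqrt{v_j-u_j}<\infty$.
\end{theorem}

\begin{proof}
Suppose the sum is finite. Let $\mathcal I_n$ consist of the intervals $[u_j,v_j)$, $j\le n$. Let $Y^n=N$ on these intervals and $Y^n=X$ elsewhere, so that $Y^n\to N$. Take $U^n=0$ and $Z^n=X$. For $t\in[u_j,v_j)$ with $j\le n$, the history $\bar Y^n_t$ is a function of $\bar X_{u_j}$ and $X_{v_j}$. By Example~\ref{ex:markov}, $1\wedge\det a_t$ is a screening rate. Theorem~\ref{T:main} now applies to each coordinate of $X$.

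Conversely, suppose $X$ is an $\mathbb F^N$~semimartingale. The sign of $X^1_{v_j}-X^1_{u_j}$ is known at time $u_j$, so $\sum_{j\le n}|X^1_{v_j}-X^1_{u_j}|$ is an elementary integral. By (F1) the full series converges a.s. Hence so does $\sum_j|\Delta_j|$, where $\Delta_j$ is the first coordinate of $\int_{u_j}^{v_j}\sigma\,dB$. We have $E\Delta_j^2\ge(v_j-u_j)/K$ and $E\Delta_j^4\le c(v_j-u_j)^2$. By H\"older's inequality, $E|\Delta_j|$ and $\|\Delta_j\|_2$ are both comparable to $\sqrt{v_j-u_j}$. By (F3), $\sum_j\sqrt{v_j-u_j}$ is finite.
\end{proof}

\subsection{Expansion with the time reversed diffusion}

Let $X$ be defined on $[0,2T]$, put $N_t=X_{2T-t}$ for $0\le t\le T$, and let $\mathbb G=\mathbb F^N$. This is the expansion of \cite[Theorem 10]{KP}. That theorem treats smooth coefficients in dimension one, on the open interval $[0,T)$, under an integrability hypothesis on the logarithmic derivative of the transition density.

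\begin{theorem}\label{T:rev}
Suppose that, for some Osgood gauge $\Psi$,
\begin{equation}\label{eq:det}
\int_0^T\Psi\Big(\log^+\frac1{\det a_t}\Big)\,dt<\infty\quad\text{a.s.}
\end{equation}
Then $B$ and $X$ are $\mathbb G$~semimartingales on $[0,T]$. In particular this holds whenever $\det\sigma\sigma^\top$ is locally bounded away from zero.
\end{theorem}

\begin{proof}
By Example~\ref{ex:markov}, $\theta=1\wedge\det a$ is a screening rate relative to $(\mathbb F,X)$, and (\ref{eq:det}) reads
\begin{equation}\label{eq:theta}
\int_0^T\Psi(\log(1/\theta_t))\,dt<\infty\quad\text{a.s.}
\end{equation}
In particular $\Theta>0$ on $[0,T)$. We check (\ref{eq:osg}) for the coordinates of $B$, with the Osgood gauge $\tilde\Psi(x)=\min(\Psi(x/2),(1+x)^2)$. Where $\theta_t<\Theta_t^{1/2}$, we have $\tilde\Psi(\log^+(1/\Theta_t))\le\Psi(\log(1/\theta_t))$. Elsewhere,
$$
\tilde\Psi(\log^+(1/\Theta_t))\le\theta_t\,\Theta_t^{-1/2}\big(1+\log^+(1/\Theta_t)\big)^2,
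$$
and the right side is integrable because $d\Theta_t=-\theta_t\,dt$. By Theorem~\ref{T:path}, $B$ is a $\mathbb G$~semimartingale.

For the assertion on $X$ we assume in addition that $\sigma$ is locally bounded. The martingale part $M$ of $X$ then has $d[M]_t/dt$ bounded along each path. So (\ref{eq:osg}) holds for $M$ with the same gauge $\tilde\Psi$.
\end{proof}

We stress that the statement about $X$ in Theorem~\ref{T:rev} is made only for locally bounded $\sigma$, while the statement about $B$ needs nothing beyond (\ref{eq:det}). If $\mathcal F_0$ is trivial and the bounds of Theorem~\ref{T:look} hold, then Theorems~\ref{T:main} and~\ref{T:jacod} also identify the drift of $B$. It is the limit, in expected total variation, of its drifts in the expansions with discretizations of $N$.

\begin{example}\label{ex:sharp}
The Osgood condition cannot be weakened. Let $\Psi$ be a gauge with $\int_0^\infty dx/\Psi=\infty$, and put $\ell(x)=1+\int_0^xdy/\Psi(y)$. Then
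$$
\int_0^\infty\frac{dx}{\Psi\ell^2}=1,\qquad\int_0^\infty\frac{dx}{\Psi\ell}=\infty .
$$
Let $g$ solve $g'=(\Psi\ell)^2(g)$ with $g(0)=0$, and let $T\le1$ be its explosion time. In the filtration of a real Brownian motion take $X=\int\sigma(t)\,dB_t$, where $\sigma^2=g'e^{-g}$ on $[0,T)$ and $\sigma=0$ afterwards. Since $g'\ge1$, the integral in (\ref{eq:det}) is at most $\int_0^T\Psi(g)\,dt=1$.

Here $N$ is constantly equal to $X_T$. By Gaussian conditioning, the $\mathbb G$~drift of $B$ on $[0,T)$ has density $\sigma(t)e^{g(t)}(X_T-X_t)$, which is centered Gaussian with variance $g'(t)$. Since $\int_0^T\sqrt{g'}\,dt=\infty$, (F3) shows that this drift has infinite variation with positive probability. So $B$ is not a $\mathbb G$~semimartingale on $[0,T]$.

For Theorem~\ref{T:path}, take $T=1$, $Z=B$, $N\equiv B_1$ and $\theta=1$. Let $dM_t=e^{x/2}(\Psi\ell)^{-1}(x)\,dB_t$, where $x=\log(1/(1-t))$ and $(\Psi\ell)^{-1}=1/(\Psi\ell)$. The same two integrals show that (\ref{eq:osg}) holds and that $M$ is not a $\mathbb G$~semimartingale.
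\end{example}

We end with the setting of \cite[Theorem 10]{KP} itself, where $\sigma$ may degenerate. Suppose that $\sigma$ and $b$ do not depend on time, are smooth with bounded derivatives, and satisfy the parabolic H\"ormander condition at every point. By the estimates of Kusuoka and Stroock \cite{KS}, recalled in \cite{BT}, $X$ has a smooth transition density $q(t,x,y)$ with the following property. For $x$ in a compact set and $t\le2T$, the function $q$ and its derivatives in $(t,x)$ of order at most two are bounded by $c\,t^{-m}(1+|y|)^{-d-1}$, where $c$ and $m$ depend on the compact set.

\begin{corollary}
In this setting $B$ is a $\mathbb G$~semimartingale on $[0,T]$, and $B-\int_0^\cdot\alpha_r\,dr$ is a $\mathbb G$~Brownian motion, where
$$
\alpha_r=\sigma(X_r)^\top\nabla_x\log q(2T-2r,X_r,X_{2T-r}).
$$
\end{corollary}

\begin{proof}
Let $f$ be a positive probability density on $\mathbb R^d$. Apply Example~\ref{ex:jacod} with $Z=B$ and $\eta(t;\cdot)=\int f(y)P(\bar N_t\in\cdot\mid X_T=y)\,dy$. This gives the screening rate $\theta_t=1\wedge(f(X_T)/q(T-t,X_t,X_T))$. On each path it is bounded below by a multiple of a power of $T-t$. So (\ref{eq:theta}) holds with $\Psi(x)=(1+x)^2$, and $B$ is a $\mathbb G$~semimartingale as in the proof of Theorem~\ref{T:rev}.

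Let $(P_t)$ be the semigroup of $X$, let $\tau$ be the exit time of $X$ from a ball, and let $s<t<T$. Let $F\in\mathcal F_s$, let $\zeta$ be a bounded function of $\bar N_s$, and write $E(\zeta\mid\mathcal F_{2T-s})=h(X_{2T-s})$. It\^o's formula for the martingale $P_{2T-s-r}h(X_r)$ gives
$$
E\big(1_F\zeta\,(B_{t\wedge\tau}-B_{s\wedge\tau})\big)=E\Big(1_F\int_{s\wedge\tau}^{t\wedge\tau}\sigma^\top\nabla P_{2T-s-r}h(X_r)\,dr\Big).
$$
Now $P_{2T-s-r}h=P_{2T-2r}P_{r-s}h$ and $P_{r-s}h(X_{2T-r})=E(\zeta\mid\mathcal F_{2T-r})$. Differentiate under the integral sign, noting that $\nabla_xq=0$ wherever $q=0$. The integrand above is then seen to equal $E(\zeta\alpha_r\mid\mathcal F_r)$. The density bounds also give $E\int_0^{t\wedge\tau}|\alpha_r|\,dr<\infty$. So $B-\int\alpha\,dr$ is a $\mathbb G$~local martingale on $[0,T)$. Uniqueness of the canonical decomposition extends this to $[0,T]$, and L\'evy's theorem applies.
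\end{proof}

Thus the integrability hypothesis of \cite[Theorem 10]{KP} can be dropped. The factor $\sigma(X_r)^\top$ does not appear in the formula printed there, but the case $X=2B$ shows that it is needed.

\begin{thebibliography}{99}
\bibitem{ADI} S. Ankirchner, S. Dereich and P. Imkeller. Enlargement of filtrations and continuous Girsanov-type embeddings. \emph{S\'em. Probab. XL}, Lecture Notes in Math. 1899, 2007.
\bibitem{BT} V. Bally and D. Talay. The law of the Euler scheme for stochastic differential equations II: convergence rate of the density. \emph{Monte Carlo Methods Appl.} 2, 1996.
\bibitem{FK} E. Fabes and C. Kenig. Examples of singular parabolic measures and singular transition probability densities. \emph{Duke Math. J.} 48, 1981.
\bibitem{Gun} B. G\"uneysu. On the semimartingale property of Brownian bridges on complete manifolds. arXiv:1604.08351.
\bibitem{Ito} K. It\^o. Extension of stochastic integrals. \emph{Proc. Int. Symp. on Stochastic Differential Equations}, Wiley, 1978.
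\bibitem{Jacod} J. Jacod. Grossissement initial, hypoth\`ese (H$'$) et th\'eor\`eme de Girsanov. Lecture Notes in Math. 1118, 1985.
\bibitem{JY} T. Jeulin and M. Yor. In\'egalit\'e de Hardy, semimartingales, et faux-amis. \emph{S\'em. Probab. XIII}, Lecture Notes in Math. 721, 1979.
\bibitem{KP} Y. Kchia and P. Protter. On progressive filtration expansion with a process. arXiv:1105.1662.
\bibitem{KP2} Y. Kchia and P. Protter. On progressive filtration expansions with a process; applications to insider trading. arXiv:1403.6323.
\bibitem{Krylov} N. V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.
\bibitem{Krylov86} N. V. Krylov. On estimates of the maximum of a solution of a parabolic equation and estimates of the distribution of a semimartingale. \emph{Math. USSR-Sb.} 58, 1987.
\bibitem{KS} S. Kusuoka and D. Stroock. Applications of the Malliavin calculus II. \emph{J. Fac. Sci. Univ. Tokyo} 32, 1985.
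\bibitem{Li} X.-M. Li. On hypoelliptic bridge. arXiv:1510.06730.
\bibitem{LZ} T. Lyons and W. Zheng. On conditional diffusion processes. \emph{Proc. Roy. Soc. Edinburgh A} 115, 1990.
\bibitem{Meyer} P.-A. Meyer. Sur un th\'eor\`eme de J. Jacod. \emph{S\'em. Probab. XII}, Lecture Notes in Math. 649, 1978.
\bibitem{NP} L. Neufcourt and P. Protter. Expansion of a filtration with a stochastic process: the information drift. arXiv:1902.06780.
\bibitem{Protter} P. Protter. \emph{Stochastic Integration and Differential Equations}, 2nd edition. Springer, 2005.
\bibitem{XZ} L. Xie and X. Zhang. Ergodicity of stochastic differential equations with jumps and singular coefficients. arXiv:1705.07402.
\bibitem{Yor} M. Yor. Entropie d'une partition, et grossissement initial d'une filtration. Lecture Notes in Math. 1118, 1985.
\bibitem{Cond} \emph{Stochastic differential equations for conditioned diffusions and diffusion bridges: weak solutions in time-varying domains}. Preprint, arXiv:2612.31794, 2026.
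\end{thebibliography}

\end{document}
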